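\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\def\C{\mathbb{C}}
\def\Ch{\widehat{\mathbb{C}}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\H{\mathbb{H}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}
\def\s{\sigma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The homotopy type of Klein combination loci\\ of covering correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holomorphic correspondences which mate rational maps with Hecke groups, or with other cusped triangle groups, arise by composing the deleted covering correspondences of two polynomials that share a critical point. The \emph{Klein combination locus} is the set of such pairs to which the ping-pong argument applies. It plays the part of the deformation space of a Kleinian group.

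We determine its homotopy type for polynomials of arbitrary degrees. It is a contractible domain of holomorphy, and it is homeomorphic to a ball unless its complex dimension is two, a case we leave open. More precisely, among pairs with any prescribed branching, the inclusion of the Klein combinations into the space of all pairs is a weak homotopy equivalence. The proof is by a quasiconformal surgery which keeps the parabolic point and slides both ping-pong discs into it.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deformation spaces are among the oldest entries in Sullivan's dictionary between Kleinian groups and rational maps \cite{S}. On the side of groups their topology is governed by Teichm\"uller space, which is a cell and a domain of holomorphy \cite{BE}. The Riley slice \cite{KS} is a familiar example, and its groups are Klein combinations of two cyclic groups. This article concerns the corresponding spaces of holomorphic correspondences. They contain whole bifurcation loci of rational maps, so they are not single quasiconformal classes and Teichm\"uller theory does not describe them.\\

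The \emph{deleted covering correspondence} $Cov_0^Q$ of a rational map $Q$ is the relation
$$\frac{Q(z)-Q(w)}{z-w}=0.$$
When $Q$ is quadratic this is a M\"obius involution. Bullett \cite{B} extended Klein's combination theorem to a pair of such relations. The first examples were the matings $\F_a$ of Bullett and Penrose \cite{BP}, in which an involution is composed with the deleted covering correspondence of a cubic polynomial. The two factors have a common fixed point, and this is a parabolic point of $\F_a$. Bullett and Lomonaco \cite{BL} saw that $\F_a$ should therefore be compared with \emph{parabolic} rational maps. A quasiconformal surgery away from the limit set, followed by the straightening theorem of \cite{L}, then shows that each $\F_a$ in the connectedness locus is a mating with the modular group. Polynomials of higher degree give matings with Hecke groups \cite{BLLM}. For matings with free products of two cyclic groups of arbitrary orders see \cite{BLR,LMM}.

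All of these constructions take place inside a \emph{Klein combination locus}, and one would like to know what this space looks like. For the family $\F_a$, which has one parameter and one free critical value, the locus has been explored in \cite{BC} and is the subject of conjectures in \cite{Tess}. For the families with several parameters we know of no result on its global topology, not even that it is connected. The natural tool would be straightening, but straightening is discontinuous from degree three onwards \cite{DH}. Our purpose is to answer the question in all degrees.\\

We place the common critical point at $z=\infty$. Accordingly, a \emph{polynomial} will mean a rational map of the form
$$Q=u^2+c_3u^3+\dots+c_nu^n,\qquad u=\frac1{z-\pi}.$$
We call $\pi\in\C$ its \emph{pole} and $m(Q)=\pi+c_3/2$ its \emph{centre} (with $c_3=0$ if $n=2$). Every rational map with a totally ramified point and another, simple, critical point takes this form after M\"obius changes of coordinates.

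We consider pairs $Q=(Q_+,Q_-)$ of polynomials, and write $\s$ for either sign. The correspondence $Cov_0^{Q_-}\circ Cov_0^{Q_+}$ has a parabolic branch at $\infty$, which has a single attracting petal exactly when the two centres differ. In that case a unique affine change of $z$, followed by a rescaling of each $Q_\s$, makes $m(Q_\s)=-\s$. We then call the pair \emph{normalised}. Fix integers $n_\pm\ge2$. The coefficients $c_k$ identify the normalised pairs with $\deg Q_\s\le n_\s$ with
$$\P=\C^d,\qquad d=n_++n_--4.$$
The correspondences $\F_a$, $a\ne7$, belong to the case $(n_+,n_-)=(3,2)$.

Say that a polynomial is \emph{univalent} on a set $E\subset\Ch$ if it is injective on $E$ and has no critical point in $E\setminus\{\infty\}$.

\begin{defi}\label{klein}
A \emph{Klein curve} for $Q\in\P$ is a Jordan curve $C$ through $\infty$ such that

(i) the two sides of $C$ can be labelled $D_+,D_-$ so that $Q_\s$ is univalent on $\overline D_\s$ for both signs $\s$, and

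(ii) $|\im z|\to\infty$ as $z\to\infty$ along $C$.

The \emph{Klein combination locus} $\K\subset\P$ is the set of pairs which have a Klein curve.
\end{defi}

Condition (i) is the ping-pong hypothesis of \cite{B,BL}, expressed by one curve running between the complements of the two fundamental domains. Condition (ii) is a weak form of the transversality to the parabolic axis used in \cite{BL}. By Lemma \ref{straight}, insisting on transversality gives the same locus.

Two polynomials have the same \emph{type} if $Q'=\psi\circ Q\circ\varphi^{-1}$ for orientation-preserving homeomorphisms with $\varphi(\infty)=\infty$ and $\psi(\infty)=\infty$. The type of a pair is the pair of types. A subset of $\P$ is \emph{saturated} if it is a union of types. Our result is that the Klein combination condition has no effect on homotopy.

\begin{mainthm}
For all $n_+,n_-\ge2$ the locus $\K$ is a contractible domain of holomorphy in $\C^d$. For every saturated set $\T\subset\P$ the inclusion $\K\cap\T\to\T$ is a weak homotopy equivalence.
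\end{mainthm}

\begin{cor}\label{cor}
(i) If $d\neq2$, then $\K$ is homeomorphic to $\R^{2d}$.

(ii) The Klein combinations of any given type form a non-empty, path-connected, aspherical set.

(iii) The Klein combinations of degrees exactly $(n_+,n_-)$ have the homotopy type of a circle if $n_+>n_-=2$, and of a two-dimensional torus if $n_\pm\ge3$.
\end{cor}

The article is organised as follows. Section \ref{prelim} collects the tools. In Section \ref{dyn} we show that the limit set does not depend on the Klein curve, and deduce that Klein curves can be chosen continuously over any finite complex of parameters. In Section \ref{secA} we prove:

\begin{thmA}
For every saturated set $\T\subset\P$, the inclusion $\K\cap\T\to\T$ is a weak homotopy equivalence.
\end{thmA}

The idea taken from \cite{BL} is that the parabolic point should be kept, because ordinary quasiconformal surgery then suffices. We shrink the two discs $D_\pm$ into the parabolic point by parabolic translations, glue the two spheres together again, and straighten. To get round the discontinuity of straightening, we damp the invariant Beltrami form by a factor $r<1$ at each pull-back. The result is only approximately conjugate to the model. However it varies continuously, and for $r$ near $1$ it lies in the open set $\K$.

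In Section \ref{secB} we prove:

\begin{thmB}
Let $\lambda\mapsto Q^\lambda\in\P$ be holomorphic near $\overline\D$. If $Q^\lambda\in\K$ for $|\lambda|=1$, then $Q^\lambda\in\K$ for $|\lambda|\le1$.
\end{thmB}

The Main Theorem and its corollary follow from Theorems A and B (Section \ref{end}).\\

Besides \cite{BL}, we borrow the method of straightening from \cite{DH}. The functions averaged in Proposition \ref{families} are Lyapunov functions in the sense of Conley \cite{Co}, and the last step of that proof is a selection argument in the manner of Michael. Theorem B rests on Forstneri\v c's solution of the nonlinear Riemann--Hilbert problem. We prove nothing about $\partial\K$, about pairs with equal centres, or about rational maps which have no totally ramified point.

\section{Preliminaries}\label{prelim}

\subsection{Univalence of polynomials}
For a polynomial $Q$ put $q(u,u')=(Q(u)-Q(u'))/(u-u')$. Write $z\sim w$ if $q(u(z),u(w))=0$, or if $z=w=\pi$. Thus $Q$ is univalent on $E$ if and only if $\infty\sim\infty$ is the only possible relation between points of $E$. For the map $Q_\s$ we write $\sim_\s$ and $\pi_\s$. The \emph{hull} of a domain $W\subset\C$ is the union of $W$ and the interiors of all Jordan curves in $W$. It is a simply connected domain.

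\begin{lemma}\label{hull}
(i) If $Q$ is univalent on a Jordan curve, it is univalent on the closure of the side which does not contain $\pi$.

(ii) If $Q$ is univalent on a domain $W\subset\C$, it is univalent on the hull of $W$.
\end{lemma}

\begin{proof}
Part (i) is the argument principle in the coordinate $u$.

For (ii), let $\gamma\subset W$ be a Jordan curve with interior $V$. The exterior contains the critical point $\infty$. So by (i) the pole is in the exterior, and $Q$ is univalent on $\overline V$. For $w\in W$ there is no solution of $z\sim w$ on $\gamma$, so the number of solutions in $V$ does not depend on $w$. This number is zero when $w\in\gamma$. Hence $Q$ is univalent on $W\cup V$. Any two points of the hull are reached by two such enlargements.
\end{proof}

\subsection{The parabolic point}\label{par}
Near $\infty$ we have $Q^{-1/2}=z-m+A/(z-m)+O(z^{-2})$, where $m=m(Q)$. So the involution $\iota$ which exchanges the two local sheets of $Q$ satisfies
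$$\iota(z)=2m-z+O(z^{-2}),$$
locally uniformly in the coefficients. The parabolic branch of a pair is
$$F=\iota_-\circ\iota_+,\qquad F(z)=z+2\big(m(Q_-)-m(Q_+)\big)+O(z^{-2}).$$
For a normalised pair, $F(z)=z+4+O(z^{-2})$. The Fatou coordinate $\Phi=\lim_k(F^k-4k)$ is then defined and injective on a high enough upper half-plane. It satisfies $\Phi\circ F=\Phi+4$, and $\Phi(z)-z\to0$ as $\im z\to\infty$ (see \cite[\S10]{M}). For large $M$ put
$$H^+=\{\im\Phi>M\},\qquad H^-=\iota_+(H^+),\qquad H=H^+\cup H^-.$$
The involutions $\iota_\pm$ generate an infinite dihedral group acting on $H$. The quotient is the punctured disc $H^+/\langle F\rangle$.

\subsection{Results used without proof}
We use two standard continuity properties. Normalised solutions of the Beltrami equation converge uniformly when the coefficients converge almost everywhere with norms bounded away from $1$ \cite{A}. Normalised Riemann maps of smooth Jordan domains depend continuously on the boundary, in the $C^\infty$ topology on the closed domain (Kellogg--Warschawski). We also need the next two theorems.

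\begin{thm}[a standard consequence of Smale's theorem \cite{Sm}]\label{smale}
The space of smooth proper embeddings $\R\to\R^2$ which agree with a given linear embedding outside a given interval is weakly contractible.
\end{thm}

\begin{thm}[\v Snirel'man, Forstneri\v c; see \cite{Fo}]\label{RH}
Let $(C_\lambda)_{|\lambda|=1}$ be a smooth family of smooth Jordan curves in $\C$, each surrounding $0$. For every $t\in C_1$ there is a unique function $f_t$, holomorphic on $\D$ and continuous and zero-free on $\overline\D$, such that $f_t(1)=t$ and $f_t(\lambda)\in C_\lambda$ for $|\lambda|=1$. The map $t\mapsto f_t$ is continuous in the uniform norm, and the graphs of the $f_t$ over $\overline\D$ are pairwise disjoint.
\end{thm}

\section{Dynamics of Klein combinations}\label{dyn}

\subsection{Straight curves}
Call a curve \emph{straight} if it coincides with $i\R$ outside a compact subset of $\C$. If a Klein curve is straight then $D_+$ is its right-hand side, since $\iota_+$ pairs points near the line $\re z=-1$ with one another.

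\begin{lemma}\label{straight}
Every $Q\in\K$ has a straight Klein curve.
\end{lemma}

\begin{proof}
Let $C$ be a Klein curve. If both ends of $C$ went upwards, or both downwards, one side $D_\s$ would contain both $x$ and $\iota_\s(x)$ for large real $x$. So one end lies in $H^+$ and the other in $H^-$.

Since $\iota_\s(\overline D_\s\cap H)\subset D_{-\s}$, no non-trivial element of the dihedral group sends a point of $C\cap H$ to $C$. The two ends of $C$ therefore project to disjoint simple arcs landing at the puncture of $H^+/\langle F\rangle$. So do the two ends of $i\R$, by the estimates for $\Phi$ and $\iota_+$. By the Schoenflies theorem there is a homeomorphism of the punctured disc, equal to the identity near its outer boundary, which carries the germs of the first two arcs to those of the second two. Lift it equivariantly to $H$ and extend it by the identity to a homeomorphism $h$ of $\Ch$. After composing with Dehn twists we may assume that the upper end of $h(C)$ lies on $i\R$. The lower end then lies on $F^k(i\R)$ for some $k$.

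If $M$ is large, a point of $H$ is $\sim_\s$-related to no point of $\overline D_\s\cup H$ other than its image under $\iota_\s$. Since $h$ commutes with $\iota_\s$ on $H$, the map $Q_\s$ is univalent on $h(\overline D_\s)$. So $h(C)$ is a Klein curve. In particular the images of its lower end under $\iota_+$ and $\iota_-$ lie on opposite sides of its upper end. These images are asymptotic to $\re z=-2-4k$ and $\re z=2-4k$, so $k=0$.
\end{proof}

\begin{lemma}\label{margin}
Let $C$ be a straight Klein curve for $Q^0$. There is $\delta>0$ such that, for all $Q$ near $Q^0$, the map $Q_\s$ is univalent on the Euclidean $2\delta$-neighbourhood of $\overline D_\s$ (including $\infty$). In particular $\K$ is open.
\end{lemma}

\begin{proof}
Otherwise there are $Q^k\to Q^0$ and points $z_k\sim_\s w_k$ for $Q^k$, not both $\infty$, within $1/k$ of $\overline D_\s$. Limit points of these sequences lie in $\overline D_\s$, hence are not the pole, and they are related for $Q^0$. So $z_k,w_k\to\infty$, and $w_k=\iota_\s(z_k)$ for large $k$. Then $\s(\re z_k+\re w_k)\to-2$, whereas $\s\re z_k$ and $\s\re w_k$ are at least $-1/k$.
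\end{proof}

The origin of $\P$ is the pair $Q_\s=(z+\s)^{-2}$, and $i\R\cup\{\infty\}$ is a Klein curve for it. We fix a polydisc $\B\subset\K$ centred at the origin.

The next lemma lets us recognise Klein combinations after a surgery.

\begin{lemma}\label{recognise}
Let $Q_\pm$ be polynomials, not assumed to have distinct centres, and let $C\ni\infty$ be a Jordan curve satisfying (i) of Definition \ref{klein}. Suppose that an orientation-preserving homeomorphism near $\infty$ conjugates $F$ to a map $z\mapsto z+a+o(1)$ with $a>0$, and takes $C$ to a curve on which $\re z$ is bounded. Then the centres are distinct, and after normalisation $C$ is a Klein curve.
\end{lemma}

\begin{proof}
The model map has an isolated fixed point of index $2$ at $\infty$. The same is then true of $F$, so the centres differ, and we may normalise. The model also has the following property, which is invariant under conjugacy: for each neighbourhood $V$ of $\infty$, all points of the curve close enough to $\infty$ have their whole forward and backward orbits in $V$. For $F(z)=z+4+O(z^{-2})$, points tending to $\infty$ with bounded imaginary part have orbits which meet a fixed compact subset of $\C$. Hence $|\im z|\to\infty$ along $C$.
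\end{proof}

\subsection{The limit set}
Let $C$ be a straight Klein curve, with $\delta$ as in Lemma \ref{margin}. Put
$$X_\s=\{z:\ z\sim_{-\s}w\text{ for some }w\in\overline D_{-\s}\},\qquad X=X_+\cup X_-.$$
The set $X_\s$ is compact, and $X_\s\setminus\{\infty\}$ lies in $D_\s$ at distance at least $2\delta$ from $C$. The point $w$ is unique, and we call it $G(z)$:
$$G=\big(Q_{-\s}|\overline D_{-\s}\big)^{-1}\circ Q_{-\s}:\ X_\s\to\overline D_{-\s}.$$
The map $G$ is continuous on $X$ and holomorphic on the open set $G^{-1}(\Ch\setminus C)$. Let $X^k$ be the domain of $G^k$. The \emph{limit set} is $\Lambda=\bigcap_kX^k$, and we put $\Lambda_\s=\Lambda\cap\overline D_\s$.

For the family $\F_a$, the next statement is remarked in \cite{BL}.

\begin{prop}\label{intrinsic}
The sets $\Lambda_\pm$ do not depend on the straight Klein curve.
\end{prop}

\begin{proof}
Let $C'$ be a second such curve, and mark its objects with a prime. It is enough to show that $\Lambda_\s\subset\overline{D'_\s}$ for both signs. Indeed each $z\in\Lambda_\s$ is then related to $G(z)\in\overline{D'_{-\s}}$. So $G'=G$ on $\Lambda$, and $\Lambda_\s\subset\Lambda'_\s$; the opposite inclusion follows by symmetry.

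Since both curves are straight, the set
$$E=(\overline D_+\cap D'_-)\cup(\overline D_-\cap D'_+)$$
is bounded in $\C$. For either sign $\tau$, univalence of $Q_{-\tau}$ on $\overline{D'_{-\tau}}$ shows that $G$ is injective on $X_\tau\cap D'_{-\tau}$ and maps it into $\overline D_{-\tau}\cap D'_\tau$.

Suppose that $\Lambda_\s$ meets $D'_{-\s}$. The latter set is connected and is not contained in $\Lambda_\s$, so it contains a point $z\in\partial\Lambda_\s$. Take a round disc $V\subset D_\s\cap D'_{-\s}$ centred at $z$. By the previous paragraph,
\begin{equation}\label{inj}
G^k:\ V\cap X^k\to E\quad\text{is injective for every }k.
\end{equation}

Assume first that the component of $\Lambda$ containing $z$ is $\{z\}$. Then for large $k$ the component of $X^k$ containing $z$ lies in $V$. Join $G^k(z)$ to $\infty$ within its closed disc $\overline D_\tau$, and lift this path through the $k$ relations to a path in $X^k$ starting at $z$. The lift stays in $V$, and $G^k$ sends its endpoint to $\infty\notin E$. This contradicts (\ref{inj}).

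So $V\cap\Lambda$ contains a non-degenerate continuum $V_1$. As $z\in\partial\Lambda_\s$, the disc $V$ also contains a closed disc $V_0$ disjoint from some $X^{k_0}$. The family of paths in $V$ from $V_0$ to $V_1$ has finite extremal length. We show that it has infinite extremal length.

The open sets $L_k=G^{-k}(\Ch\setminus(C\cup X))$ are pairwise disjoint. Fix $k\ge k_0$ and a path of the family. Consider the first time at which it enters $X^{k+1}$, and the last earlier time at which it is outside $G^{-k}(\Ch\setminus C)$. Between these times it runs in $L_k$, and its image under $G^k$ joins $C$ to $X$. This image has length at least $2\delta$. Let $\rho=|(G^k)'|$ on $L_k\cap V$ for $k_0\le k<k_0+N$, and $\rho=0$ elsewhere. Every path has $\rho$-length at least $2\delta N$. By (\ref{inj}) the $\rho$-area is at most $N\operatorname{area}(E)$. The extremal length is thus at least $4\delta^2N/\operatorname{area}(E)$ for every $N$, a contradiction.
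\end{proof}

\subsection{Continuous families of Klein curves}

\begin{prop}\label{families}
Let $y\mapsto Q^y$ be a continuous map from a finite simplicial complex $Y$ to $\K$. There are $R>0$ and smooth embeddings $\gamma_y:\R\to\C$, continuous in $y$ for the $C^\infty$ topology, such that $\gamma_y(t)=it$ for $|t|\ge R$ and $\gamma_y(\R)\cup\{\infty\}$ is a Klein curve for $Q^y$.
\end{prop}

\begin{proof}
\emph{A function attached to one curve.} Let $C$ and $\delta$ be as in Lemma \ref{margin}. For $z\notin\Lambda$ put
$$h(z)=\sum_{k\,:\,z\in X^k}\min\Big(1,\frac{\dist(G^k(z),C)}{\delta}\Big),\qquad \ell=\s h\ \text{ on }\overline D_\s .$$
We claim that for $z,w\notin\Lambda$,
\begin{equation}\label{lyap}
z\sim_\s w\quad\Longrightarrow\quad \s\big(\ell(z)+\ell(w)\big)\le-1 .
\end{equation}
If $z\in\overline D_\s$, then $w\in X_{-\s}$ and $G(w)=z$. So $h(w)=1+h(z)$, and equality holds. The case $w\in\overline D_\s$ is symmetric. If both points are in $D_{-\s}$, then one of them is at distance at least $2\delta$ from $C$, and the left side is $-h(z)-h(w)\le-1$.

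The function $\ell$ is jointly continuous in $(Q,z)$ at every point $z\notin\Lambda$ whose $G$-orbit does not end at a pole. Indeed nearby orbits follow the orbit of $z$ and have the same length, except that a last point on $C$ may be lost, and such a point contributes nothing to the sum. (Poles must be excluded because the degree may jump.)

\emph{Averaging.} By Lemmas \ref{straight} and \ref{margin} there are a finite partition of unity $(\rho_i)$ on $Y$, straight curves $C_i$ and a single $\delta>0$ with the following property: the conclusion of Lemma \ref{margin} holds for $C_i$ and $Q^y$ whenever $y$ is near the support of $\rho_i$. Let $\ell_{i,y}$ be the corresponding functions. By Proposition \ref{intrinsic}, for given $y$ they are all defined on the complement of the same limit set. So $\sum_i\rho_i(y)\ell_{i,y}$ is defined there, and it satisfies (\ref{lyap}). Let $v_y$ be its truncation to $[-1,1]$, extended by the value $\s$ on $\Lambda_\s$.

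We check that $v_y(z)$ is continuous on $Y\times\C$. Fix $y$, and consider the indices $i$ with $y\in\operatorname{supp}\rho_i$. Let $O_\s$ be the open set of points which, for all these $i$, lie in $D_{i,\s}$ at distance more than $\delta$ from $C_i$. Then $v_{y'}=\s$ on $O_\s$ for $y'$ near $y$. The set $O_+\cup O_-$ contains $\Lambda\setminus\{\infty\}$, by Proposition \ref{intrinsic}, and it contains both poles. It also contains each point whose orbit, for one of the curves, ends at a pole: by induction on the length of the orbit, such a point other than a pole belongs to the set $X$ of every curve. At all remaining points each $\ell_{i,y}$ is continuous. This proves continuity.

For some $R$ independent of $y$, the function $v_y$ is the truncation of $\re z/\delta$ on $|z|\ge R$. Hence $y\mapsto v_y$ is continuous in the uniform norm.

\emph{Corridors.} The zero set of $v_y$ separates the far left of the plane from the far right, so it contains a continuum joining the two rays $\{it:|t|\ge R\}$. For $0<\varepsilon\le1/2$, let $W_y(\varepsilon)$ be the hull of the component of $\{|v_y|<\varepsilon\}$ which contains these rays. By (\ref{lyap}) and Lemma \ref{hull}(ii), both $Q^y_+$ and $Q^y_-$ are univalent on $W_y(\varepsilon)$. Neither map vanishes there, since values arbitrarily close to $0$ are already taken on the rays.

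Let $\mathcal E(W)$ be the space of smooth embeddings $\gamma:\R\to W$ with $\gamma(t)=it$ for $|t|\ge R$. Each element of $\mathcal E(W_y(\varepsilon))$ gives a Klein curve for $Q^y$. Indeed, by Lemma \ref{hull}(i) the map $Q^y_\s$ is univalent on one closed side, and the form of $\iota_\s$ shows that this is the right side for $\s=+$ and the left side for $\s=-$. The domain $W_y(\varepsilon)$ is diffeomorphic to $\R^2$, with the two rays standardly embedded. So $\mathcal E(W_y(\varepsilon))$ is non-empty and weakly contractible, by Theorem \ref{smale}.

\emph{Selection.} Put $\eta=1/(2\dim Y+4)$. Subdivide $Y$ so that $v_y$ varies by less than $\eta$, in the uniform norm, on each simplex. For each simplex $\Sigma$ choose $y_\Sigma\in\Sigma$ and put
$$W_\Sigma=W_{y_\Sigma}\big((1+\dim\Sigma)\eta\big).$$
Then $W_{\Sigma'}\subset W_\Sigma$ if $\Sigma'$ is a face of $\Sigma$, and $W_\Sigma\subset W_y(1/2)$ for all $y\in\Sigma$. Weak contractibility lets us define $\gamma_y$ skeleton by skeleton, with $\gamma_y\in\mathcal E(W_\Sigma)$ for $y\in\Sigma$.
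\end{proof}

\section{Proof of Theorem A}\label{secA}

The theorem will follow from the next statement.

\begin{prop}\label{homotopy}
Every continuous map $y\mapsto Q^y$ from a finite complex $Y$ to $\K$ is homotopic in $\K$ to a map into $\B$, by a homotopy which preserves the type of each $Q^y$.
\end{prop}

Choose Klein curves by Proposition \ref{families}. By compactness one $\delta$ serves in Lemma \ref{margin} for all of them. We drop $y$ from the notation. All estimates below are uniform in $y$.

\subsection{The surgery}

\textbf{Step 1. Sliding the discs.}
Let $\H_\s=\{\s\re z>0\}$. Let $f_\s:D_\s\to\H_\s$ be the conformal map with $f_\s(z)=z+O(1/z)$ at $\infty$. For $s\ge0$ put
$$D_\s^s=\{z\in D_\s:\ \s\re f_\s(z)>s\}.$$
This is the image of $D_\s$ under a parabolic translation towards $\infty$. It is a smooth Jordan domain whose boundary is asymptotic to $\re z=\s s$. We use the conformal maps
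$$f^s_\s=f_\s-\s s:\ D^s_\s\to\H_\s,\qquad g_\s^s:\ \Ch\setminus\overline{D_\s^s}\to\H_{-\s},$$
where $g_\s^s$ is normalised by $g^s_\s(z)=z-\s s+O(1/z)$. Note that $g^0_\s=f_{-\s}$. These maps depend continuously on $(y,s)$ in the $C^\infty$ topology of closed discs in the sphere. We need two consequences.

(a) For bounded $s$ they are uniformly bi-Lipschitz, with derivative $1+O(z^{-2})$ at $\infty$.

(b) As $s\to\infty$, the curves $s^{-1}\partial D^s_\s$ converge smoothly in the sphere to $\{\re z=\s\}\cup\{\infty\}$. This is because $f_\s^{-1}(z)=z+O(1/z)$ extends holomorphically across $\infty$. In view of the normalisation at $\infty$, the differences between $z-\s$ and each of $s^{-1}f^s_\s(sz)$ and $s^{-1}g_\s^s(sz)$ tend to zero uniformly, together with their first derivatives.

\medskip
\textbf{Step 2. Gluing.}
Define an increasing diffeomorphism $b$ of $\R$ by
$$ib(t)=f_-^s\circ(g_-^s)^{-1}\circ f_+^s\circ(g^s_+)^{-1}(it).$$
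For $s=0$ it is the identity. By (a), $b(t)=t+O(1/t)$ and $b'(t)\to1$ as $|t|\to\infty$. By (b), $\sup|b'-1|\to0$ and $\sup|b(t)-t|=o(s)$ as $s\to\infty$.

Put $\omega=\kappa(1+s)$, with a small constant $\kappa>0$, and define the \emph{collar}
$$A=(g_+^s)^{-1}\{-\omega\le\re z<0\}.$$
If $\kappa<1/4$, then (b) shows that $A\subset\{\re z>s/2\}\subset D_+$ for large $s$. For the remaining bounded range of $s$, (a) shows that $A$ lies within $\delta$ of $\overline D_+$ once $\kappa$ is small enough. With this choice $Q_+$ is injective on $A\cup\overline{D_+^s}$ for every $s$. Therefore
\begin{equation}\label{collar}
Q_+(A)\cap Q_+(\overline{D^s_+})=\emptyset .
\end{equation}
Define a homeomorphism $\Omega$ of $\overline\H_-$ by
$$\Omega(x+it)=x+i\Big(t+\max\big(0,1+x/\omega\big)\,\big(b(t)-t\big)\Big),$$
and a homeomorphism $j$ of the sphere by
$$j=\begin{cases}(g_-^s)^{-1}\circ f_+^s&\text{on }\overline{D_+^s},\\[2pt]
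(f_-^s)^{-1}\circ\Omega\circ g_+^s&\text{on }\Ch\setminus D_+^s.\end{cases}$$
The two formulae agree on $\partial D_+^s$ by the definition of $b$. The map $j$ has the following properties:
\begin{itemize}
\item it is continuous in $(y,s)$, and is the identity for $s=0$;
\item it maps $\Ch\setminus\overline{D^s_+}$ onto $D_-^s$, and $j(z)=z-2s+o(1)$ at $\infty$;
\item it is conformal off $\overline A$ and is $K(s)$-quasiconformal, where $K(s)$ is locally bounded and $K(s)\to1$ as $s\to\infty$.
\end{itemize}

Our model is the pair of quasiregular maps and discs
$$R_+=Q_+,\quad R_-=Q_-\circ j,\qquad \Delta_+=D_+^s,\quad\Delta_-=\Ch\setminus\overline{D_+^s}.$$
Each $R_\s$ is injective on $\overline\Delta_\s$, and is unbranched there except at $\infty$. The local involutions of $R_\pm$ at $\infty$ are $\iota_+$ and $j^{-1}\iota_-j$. Their composition is
\begin{equation}\label{model}
z\mapsto z+4+4s+o(1).
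\end{equation}

\subsection{Damped straightening}

\textbf{Step 3. The Beltrami form.}
Regard $R_+$ and $R_-$ as taking values in two separate spheres. Put $U_\s=R_\s(\Delta_\s)$ and $U=U_+\sqcup U_-$. Define $S$ on $U$ by
$$S=R_{-\s}\circ(R_\s|\Delta_\s)^{-1}\quad\text{on }U_\s.$$
This map is quasiregular, and its Beltrami form $\mu_S$ is supported on $R_-(A)$. By (\ref{collar}), $S$ maps $R_-(A)$ outside its own domain $U$. So an orbit of $S$ meets $R_-(A)$ at most once, at its last step.

For $0<r<1$ define a Beltrami form on the two spheres by
$$\nu=\sum_{k\ge0}r^k\,(S^k)^*\mu_S ,$$
each term being zero where it is not defined. The terms have disjoint supports, and all the pull-backs are by holomorphic maps. So $\|\nu\|_\infty\le\|\mu_S\|_\infty$. Comparing terms, we find
\begin{equation}\label{almost}
|S^*\nu-\nu|\le1-r\quad\text{on }U.
\end{equation}

Let $\psi_\s$ integrate $\nu$ on the sphere labelled $\s$, fixing $0$ and $\infty$. Let $\varphi_\s$ integrate $R_\s^*\nu$. Normalise both $\varphi_+$ and $\varphi_-$ to fix $\infty$, to send the pole $\pi_+$ of $R_+$ to $-1$, and to send the pole $j^{-1}(\pi_-)$ of $R_-$ to $+1$. (These poles are distinct, since they lie in $\Delta_-$ and $\Delta_+$ respectively.) Then
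$$Q'_\s=\psi_\s\circ R_\s\circ\varphi_\s^{-1}$$
is a rational map with a single pole, at $-\s$, and a double zero at $\infty$. After rescaling $\psi_\s$ it is a polynomial in our sense, of the same type as $Q_\s$. Write $Q'(y,s,r)$ for the resulting pair.

For fixed $r$ this pair is continuous in $(y,s)$. To see this, let $(y_k,s_k)\to(y,s)$. Each term of the series for $\nu$ converges locally uniformly off a closed null set. This set consists of finitely many iterated preimages of $\partial U$, of $R_-(\partial A)$ and of the point $\infty$. The tail of the series is bounded by a power of $r$. So $\nu$ and $R_\s^*\nu$ converge almost everywhere. Hence $\psi_\s$ and $\varphi_\s$ converge uniformly, and the coefficients of $Q'_\s$ converge.

On $\Delta_\s$ we have $R_{-\s}^*\nu=R_\s^*(S^*\nu)$. So (\ref{almost}) shows that, for bounded $s$,
\begin{equation}\label{close}
\varphi_+\circ\varphi_-^{-1}\quad\text{is }\big(1+O(1-r)\big)\text{-quasiconformal.}
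\end{equation}

\medskip
\textbf{Step 4. The ends of the homotopy.}
For $s=0$ we have $\nu=0$, and $\varphi_+=\varphi_-$ is affine. So $Q'(y,0,r)$ normalises to $Q^y$.

Now let $s\to\infty$. Put $\chi_+=\varphi_+$ and $\chi_-=\varphi_-\circ j^{-1}$, so that $Q'_\s=\psi_\s\circ Q_\s\circ\chi_\s^{-1}$. The dilatations of $\psi_\s$ and $\chi_\s$ tend to $1$, uniformly in $r$. The map $\chi_\s$ fixes $\infty$, sends $\pi_\s$ to $-\s$, and sends some point $p_\s\in D^s_\s$ to $\s$. The points $p_\s$ tend to $\infty$.

Use the coordinate $u=1/(z-\pi_\s)$ in the source of $\chi_\s$ and $1/(z+\s)$ in its target. Then $\chi_\s$ fixes $0$ and $\infty$, and sends $\lambda=u(p_\s)$ to $\s/2$, where $\lambda\to0$. Hence $\chi_\s(\lambda u)\to\s u/2$. Also $\lambda^{-2}Q_\s(\lambda u)\to u^2$, and a suitable rescaling of $w\mapsto\psi_\s(\lambda^2w)$ tends to the identity. It follows that $Q'_\s\to(z+\s)^{-2}$.

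We may therefore fix $s_1$ such that, for all $y$ and $r$, the pair $Q'(y,s_1,r)$ has distinct centres and normalises to a point of $\B$.

\medskip
\textbf{Step 5. The homotopy stays in $\K$.}
We claim that if $r$ is close enough to $1$, then for all $(y,s)\in Y\times[0,s_1]$ the pair $Q'(y,s,r)$ has distinct centres and normalises to a point of $\K$.

Suppose that this fails along a sequence $(y_k,s_k,r_k)\to(y,s,1)$. The maps $\varphi_\pm$ and $\psi_\pm$ are uniformly quasiconformal. Passing to a subsequence, $\varphi_+$ and $\varphi_-$ converge, and by (\ref{close}) they have the \emph{same} limit $\varphi$. The maps $\psi_\s$, rescaled to fix $1$, converge too. The limit of $\psi_\s\circ R_\s\circ\varphi_\s^{-1}$ has local degree two at $\infty$, so the scale factors also converge to non-zero limits. Thus $Q'(y_k,s_k,r_k)$ tends to a pair of polynomials
$$Q''_\s=\psi_\s\circ R_\s\circ\varphi^{-1},$$
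where $R_\pm$ is the model at $(y,s)$ and $\psi_\s$ now denotes the limit homeomorphism.

The map $Q''_\s$ is univalent on $\varphi(\overline\Delta_\s)$. The homeomorphism $\varphi^{-1}$ conjugates the parabolic branch of $Q''$ to (\ref{model}). It takes the curve $\varphi(\partial\Delta_+)$ to $\partial D_+^s$, on which $\re z$ is bounded. By Lemma \ref{recognise}, $Q''$ has distinct centres and normalises to a point of $\K$. Both conditions are open, by Lemma \ref{margin}. This contradicts the choice of the sequence, and the claim follows.

For such an $r$, the normalisation of $Q'(y,s,r)$, $0\le s\le s_1$, is the homotopy required in Proposition \ref{homotopy}. \qed

\subsection{Homotopy groups}
The scaling $c_k\mapsto t^{k-2}c_k$, $0<t\le1$, replaces $Q_\s(u)$ by $t^{-2}Q_\s(tu)$, and so preserves types. It maps $\B$ into itself, and for small $t$ it maps any given compact set into $\B$. Hence the inclusion $\B\cap\T\to\T$ is a weak homotopy equivalence.

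This inclusion factors through $\K\cap\T$, and by Proposition \ref{homotopy} every path component of $\K\cap\T$ meets $\B$. So $\K\cap\T\to\T$ is onto on path components and on all homotopy groups.

Now take a map $S^k\to\K\cap\T$, $k\ge0$, which is null-homotopic in $\T$. By Proposition \ref{homotopy} it is homotopic in $\K\cap\T$ to a map into $\B\cap\T$. The new map is null-homotopic in $\T$, hence in $\B\cap\T$, hence in $\K\cap\T$. This gives injectivity, and completes the proof of Theorem A. \qed

\section{Proof of Theorem B}\label{secB}

\subsection{Extending the Klein curves}
Apply Proposition \ref{families} to the unit circle. After smoothing in $\lambda$, which is harmless by Lemma \ref{margin}, we have a smooth family of straight Klein curves $C_\lambda$, $|\lambda|=1$. They all contain the arc
$$I=\{it:|t|\ge R\}\cup\{\infty\}.$$
Enlarge $R$ so that $|\pi_\s(\lambda)|<R$ for all $|\lambda|\le1$.

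For a large real $x$, the points $x$ and $-x$ lie on the right and on the left of every $C_\lambda$. Apply Theorem \ref{RH} in the coordinate $(z-x)/(z+x)$. We obtain holomorphic maps $f_t:\overline\D\to\Ch$, for $t\in C_1$, with disjoint graphs. By uniqueness, $f_t$ is the constant $t$ when $t\in I$. So for every $|\lambda|\le1$ the set
$$C_\lambda=\{f_t(\lambda):t\in C_1\}$$
is a straight Jordan curve. We show that it is a Klein curve for $Q^\lambda$.

Fix $\s$. For $t\ne\infty$ the function $f_t-\pi_\s$ is finite on $\overline\D$ and has no zero on the unit circle. Its winding number does not depend on $t$, and it is zero for $t\in I$. Hence $u_t=1/(f_t-\pi_\s)$ is holomorphic on $\D$ and continuous on $\overline\D$ for every $t$, with $u_\infty=0$.

Let $q^\lambda$ be the difference quotient of $Q^\lambda_\s$, and consider the functions
$$\lambda\mapsto q^\lambda\big(u_t(\lambda),u_{t'}(\lambda)\big),\qquad (t,t')\in C_1\times C_1\setminus\{(\infty,\infty)\}.$$
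None of them has a zero on the unit circle. The set of pairs $(t,t')$ is connected, so they all have the same number of zeros in $\D$. For $t'=\infty$ and large $t\in I$ the function is $u_t(1+O(u_t))$, which has no zero. So none of them vanishes on $\overline\D$.

Thus $Q_\s^\lambda$ is univalent on $C_\lambda$. By Lemma \ref{hull}(i) it is univalent on one closed side of $C_\lambda$. Since the curve is straight, this is the right side for $\s=+$ and the left side for $\s=-$. Hence $Q^\lambda\in\K$. \qed

\subsection{The Main Theorem and its corollary}\label{end}
Theorem A with $\T=\P$ shows that the open set $\K$ is weakly contractible, and therefore contractible. By Theorem B it satisfies the continuity principle for analytic discs. So it is pseudoconvex, and hence a domain of holomorphy \cite{Ho}. This proves the Main Theorem. We turn to Corollary \ref{cor}.

(i) The case $d=0$ is trivial, and a simply connected plane domain is homeomorphic to $\R^2$. Let $d\ge3$, and take a strictly plurisubharmonic Morse exhaustion $\rho$ of $\K$. Its critical points have index at most $d$. So, for a regular value $c$, the space $\K$ is obtained up to homotopy from $\{\rho\ge c\}$ by attaching finitely many cells of dimension at least $d\ge3$. Hence $\{\rho\ge c\}$ is connected and simply connected, and $\K$ is simply connected at infinity. By Stallings' theorem \cite{St}, a contractible open manifold of dimension at least five with this property is homeomorphic to Euclidean space.

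(ii) The polynomials of one type, normalised by their centre, form a connected finite covering of a configuration space of points in $\C\setminus\{0\}$. The covering map is the Lyashko--Looijenga map, which records the non-zero critical values \cite[Chapter 5]{LZ}. These configuration spaces are aspherical. A type of pairs is a product of two such coverings, and Theorem A applies to it.

(iii) The pairs of degrees exactly $(n_+,n_-)$ form a saturated set. It is defined by $c_{n_\s}\neq0$ for each $\s$ with $n_\s\ge3$, so it has the stated homotopy type, and again Theorem A applies. \qed

\end{document}
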